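# Twisted global wild mapping class groups: moduli spaces, uniformisation and faithful actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boalch, Douçot and Rembado proved that the genus and the fission forest classify type A wild Riemann surfaces up to admissible deformation. This lists the connected components of the moduli space. Here we determine the components themselves, for arbitrary ramification. The main results are: 1) each component is a smooth algebraic stack, Deligne–Mumford exactly under the condition they predicted; 2) its universal cover is then a product of classical Teichmüller spaces and a vector space, and its fundamental group is given explicitly; 3) this group acts faithfully on the wild character variety unless the punctured surface is simply connected. As an application, their classification extends from single surfaces to families. Part 1) and the formula for the group hold for every semisimple Lie algebra.

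## 1. Introduction

Three classical facts govern the deformations of a hyperbolic pointed Riemann surface. The genus $g$ and the number $m$ of points determine the deformation class. The moduli space of a class is the quotient of a cell, Teichmüller space, by the mapping class group. Finally, this group acts faithfully on the $\mathrm{GL}_n(\mathbb C)$ character variety for $n\ge2$.

For irregular connections the pointed surface is replaced by a *wild Riemann surface* $\mathbf\Sigma=(\Sigma,\mathbf a,\Theta)$, with an irregular class $\Theta_a$ at each point $a\in\mathbf a$. Its Poisson wild character variety $\mathcal M_{\rm B}(\mathbf\Sigma)$ varies in a local system over any admissible family [B14, BY]. The wild version of the first fact is the main theorem of Boalch–Douçot–Rembado [BDR, Thm. 1.1]: in type A, the admissible deformation classes correspond to the *skeleta* $(g,\mathbf F)$, where $\mathbf F$ is the forest of fission trees of the $\Theta_a$. Our aim is to prove the other two facts.

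The moduli spaces are not constructed in [BDR], which gives their expected dimension and an expected Deligne–Mumford criterion. Douçot–Rembado–Tamiozzo [DRT] constructed them for untwisted irregular types and proved the criterion there, leaving the twisted case open. Douçot–Rembado–Yamakawa [DRY] treated twisted classes for all reductive groups, on a fixed pointed curve.

We take irregular classes for a semisimple Lie algebra $\mathfrak g$. "Type A" means $\mathfrak g=\mathfrak{sl}_n$ with $n\geq2$, which is the trace-free setting of [BDR]. In type A the wild character varieties will have structure group $\mathrm{GL}_n(\mathbb C)$. For general $\mathfrak g$, the symbol $\mathbf F$ denotes the multiset of deformation classes of the $\Theta_a$.

Put $m=\#\mathbf a$. Write $K_a$ for the Poincaré–Katz rank of $\Theta_a$, $\overline{\mathbf B}_a$ for its space of admissible deformations, and $\overline\Gamma_a=\pi_1(\overline{\mathbf B}_a)$ for its full local wild mapping class group.

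**Qn.1)** Do the wild Riemann surfaces with a given skeleton have a good moduli space?

**Theorem 1.1.** *For any $\mathfrak g$, the admissible families with skeleton $(g,\mathbf F)$ form the analytification of a smooth connected algebraic stack $\mathfrak M_{g,\mathbf F}$, of dimension $3g-3+\sum_a(1+\dim\overline{\mathbf B}_a)$. It is Deligne–Mumford if and only if*
$$2g-2+\sum_a(1+K_a)>0,\tag{1.1}$$
*and it is then separated.*

**Qn.2)** In how many ways can one wild Riemann surface be deformed into another? Are there higher obstructions to deforming a family?

The *wild mapping class group* is $\Gamma_{g,\mathbf F}=\pi_1(\mathfrak M_{g,\mathbf F})$. To describe it, take a genus $g$ surface with a parametrised boundary circle for each $a$. Let $\mathrm{Mod}_{g,\mathbf F}$ be its mapping class group, where circles carrying the same member of $\mathbf F$ may be permuted, and let $D_a$ be the boundary Dehn twists. Let $\beta_a\in\overline\Gamma_a$ be the central element obtained by rotating the local coordinate once.

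**Theorem 1.2.** *a) For any $\mathfrak g$,*
$$\Gamma_{g,\mathbf F}\cong\Bigl(\prod_a\overline\Gamma_a\Bigr)\rtimes \mathrm{Mod}_{g,\mathbf F}\Big/\bigl\langle \beta_a=D_a\bigr\rangle ,$$
*where $\mathrm{Mod}_{g,\mathbf F}$ acts only by permuting the factors.*

*b) In type A, if (1.1) holds, the universal cover of $\mathfrak M_{g,\mathbf F}$ is biholomorphic to*
$$\mathrm{Teich}_{g,m}\times\prod_v\mathrm{Teich}_{0,p(v)}\times\mathbb C^d .$$
*Here $v$ runs over the vertices of $\mathbf F$ with $p\ge2$ inconsequential children, for which $p(v)=p+1$, and those with $p\ge1$ mandatory children, for which $p(v)=p+2$. In particular the cover is a contractible Stein manifold, and $\mathfrak M_{g,\mathbf F}$ is a $K(\Gamma_{g,\mathbf F},1)$.*

The integer $d$ is fixed by the dimension, and $\mathrm{Teich}_{0,m}$ is a point for $m\le3$.

By a *continuous family* over a CW complex $\mathbb B$ we mean a map from $\mathbb B$ to the underlying topological stack. Two such families are deformations of each other if they are the two ends of a family over $\mathbb B\times[0,1]$.

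**Corollary 1.3.** *In type A, continuous families over a connected CW complex $\mathbb B$ whose fibres satisfy (1.1) are classified up to deformation by the skeleton together with a conjugacy class of homomorphisms $\pi_1(\mathbb B)\to\Gamma_{g,\mathbf F}$.*

When $\mathbb B$ is a point this is the classification of [BDR].

**Qn.3)** An admissible path from $\mathbf\Sigma$ to $\mathbf\Sigma'$ gives an isomorphism $\mathcal M_{\rm B}(\mathbf\Sigma)\cong\mathcal M_{\rm B}(\mathbf\Sigma')$ [BDR, Cor. 1.2]. When do two paths give the same isomorphism?

**Theorem 1.4.** *In type A, suppose $\Sigma\setminus\mathbf a$ is not simply connected. Then $\Gamma_{g,\mathbf F}$ acts faithfully on $\mathcal M_{\rm B}(\mathbf\Sigma)$. Equivalently, two admissible paths with the same ends give the same isomorphism only if they are homotopic.*

There is no hypothesis on the irregular classes. Combined with Corollary 1.3, this shows that a family of such surfaces can be deformed to a constant one exactly when its isomonodromy connection has trivial monodromy.

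The conclusion fails for some spheres with one pole (Example 4.5), and we do not determine the kernel in that case.

The closest earlier results on Qn.3 concern special classes. In rank two one recovers the mapping class groups of bordered surfaces, acting on the spaces of Fock–Goncharov [FG]. In Poincaré rank one the Fourier–Laplace transform turns the action into a Hurwitz action [BJL, B05], and this idea underlies §4.3. Fraser's braid actions on Grassmannians [Fr], and the faithfulness results of Casals–Gao [CG], belong to the one-pole sphere.

### 1.1. Layout of the paper

Section 2 recalls the local configuration spaces and the action of coordinate changes. Section 3 proves Theorems 1.1 and 1.2 and Corollary 1.3. Section 4 proves faithfulness, first for a single level, then for an arbitrary irregular class, and then globally. Open questions are collected at the end.

## 2. General setting

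### 2.1. Irregular types and configuration spaces

Fix a Cartan subalgebra $\mathfrak t\subset\mathfrak g$ with Weyl group $W$. Put $r=|W|$ and $e(u)=\exp(2\pi\sqrt{-1}\,u)$. Let $z$ be a local coordinate and $x=1/z$. For a finite sum $Q=\sum_{h\in\mathbb Q_{>0}}A_hx^h$ with $A_h\in\mathfrak t$, set
$$R_\tau Q=\sum e(h\tau)A_hx^h,\qquad\sigma=R_1 .$$
The sum $Q$ is an *irregular type* if $\sigma Q=wQ$ for some $w\in W$. Then $\sigma^rQ=Q$, so its exponents lie in $\frac1r\mathbb Z$. Its *irregular class* $[Q]$ is its $W$-orbit.

The slope of a sum is its largest exponent, with $\mathrm{slope}(0)=0$, and the Poincaré–Katz rank of $Q$ is its slope. A holomorphic family of irregular types is *admissible* if $\mathrm{slope}\,\alpha(Q)$ is constant for each root $\alpha$. A family of classes is admissible if it locally lifts to such a family. Put
$$\mathbf B=\mathbf B(Q)=\{Q'\mid\sigma Q'=wQ',\ \ \mathrm{slope}\,\alpha(Q')=\mathrm{slope}\,\alpha(Q)\text{ for all roots }\alpha\}.$$
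The next lemma is in [BDR] for type A and in [DRY] in general. We recall the short proof.

**Lemma 2.1.** *The space $\mathbf B$ is a hyperplane complement. The set $\overline{\mathbf B}$ of classes of its elements is the quotient of $\mathbf B$ by a free action of a finite group. It is a fine moduli space for the admissible deformations of $[Q]$.*

*Proof.* Replacing the equalities of slopes by $\le$ defines a vector space $E$, finite dimensional because the roots span $\mathfrak t^*$. One obtains $\mathbf B$ by deleting the hyperplanes where the leading coefficient of some non-zero $\alpha(Q)$ vanishes.

The stabiliser of $Q'$ in $W$ is generated by the reflections in the roots that vanish on $Q'$. It is therefore the same group $W_0$ for all $Q'\in\mathbf B$. Hence $\mathbf B$ does not depend on $w$, and the sets $\mathbf B(Q)$ partition the irregular types. The group $W$ permutes these sets, and $\mathrm{Stab}_W(\mathbf B)/W_0$ acts freely on $\mathbf B$ with quotient $\overline{\mathbf B}$.

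In an admissible family, the loci where $\sigma Q'=uQ'$, for $u\in W/W_0$, are closed, disjoint and finite in number. So a connected family stays in one $\mathbf B$. ∎

### 2.2. The product decomposition

Let $Z\subset E$ be the intersection of the deleted hyperplanes. Both spaces are graded by the exponent $h$, and a graded complement to $Z$ gives a splitting $\mathbf B=Z\times\mathbf B'$.

In type A, [BDR, Thm. 1.3] states that $\mathbf B'$ is linearly isomorphic to a product $\prod_vX_v$ over the vertices listed in Theorem 1.2. Each $X_v$ records coefficients of a single power of $x$. In the inconsequential case it is the quotient by translations of
$$X_p=\{c\in\mathbb C^p\mid c_i\ne c_j\text{ for }i\neq j\}.$$
In the mandatory case it is, for some $N>1$,
$$X^*_{p,N}=\{c\in(\mathbb C^*)^p\mid c_i^N\neq c_j^N\text{ for }i\neq j\}.$$
The trace-free condition affects only $Z$.

The equation of any deleted hyperplane of $X_v$ splits it as $\mathbb C^*\times(X_v/\mathbb C^*)$. The second factor is $\mathfrak M_{0,p+1}$ in the first case. In the second case it is a finite covering of $\mathfrak M_{0,p+2}$, by the map $c\mapsto(0,\infty,c_1^N,\dots,c_p^N)$. If there are $b$ such vertices, the universal cover of $\mathbf B$ is thus
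$$\widetilde{\mathbf B}\cong Z\times\mathbb C^b\times\prod_v\mathrm{Teich}_{0,p(v)}.\tag{2.1}$$
In particular $\overline{\mathbf B}$ is an aspherical manifold, so $\overline\Gamma=\pi_1(\overline{\mathbf B})$ is torsion free.

### 2.3. Changes of coordinate

A coordinate change $z\mapsto cz(1+c_1z+\cdots)$, together with an $r$th root of $c$, acts by
$$x^h\longmapsto c^{-h}x^h(1+c_1z+\cdots)^{-h},$$
where non-positive powers of $x$ are discarded. This commutes with $\sigma$ and $W$ and preserves slopes, so it preserves $\mathbf B$. A different root of $c$ changes the result by a power of $\sigma$, which does not affect irregular classes.

Fix an integer $k\geq1$ that is at least every Poincaré–Katz rank under consideration. The jet group $J=\mathrm{Aut}(\mathbb C[z]/z^{k+1})$ then acts algebraically on $\overline{\mathbf B}$, and its connected $r$-fold cover acts on $\mathbf B$.

The group $J$ retracts onto its circle of rotations. Let $\beta\in\overline\Gamma$ be the class of the loop $\tau\mapsto[R_\tau Q]$, $0\le\tau\le1$. It is central, being an orbit of a circle action.

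## 3. Moduli spaces of wild Riemann surfaces

### 3.1. Construction

An admissible family of wild Riemann surfaces is a holomorphic family of compact Riemann surfaces, with marked points that do not collide, and irregular classes that vary admissibly in local coordinates.

Order the members of $\mathbf F$, and let $\mathfrak S$ be the group of permutations preserving the resulting list. Let $\mathfrak M^{(k)}_{g,m}\to\mathfrak M_{g,m}$ be the principal $J^m$-bundle of $k$-jets of coordinates at the marked points.

Locally on its base, a family with skeleton $(g,\mathbf F)$ admits an ordering of its points compatible with the list, and jets of coordinates at them. These choices form a torsor under $J^m\rtimes\mathfrak S$. By Lemma 2.1, a family with such choices is the same as a map to $\mathfrak M^{(k)}_{g,m}\times\prod\overline{\mathbf B}_a$. Hence
$$\mathfrak M_{g,\mathbf F}=\Bigl[\Bigl(\mathfrak M^{(k)}_{g,m}\times\prod_a\overline{\mathbf B}_a\Bigr)\Big/\bigl(J^m\rtimes\mathfrak S\bigr)\Bigr].\tag{3.1}$$
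The right side is a smooth connected algebraic stack of the stated dimension.

It is a bundle over $[\mathfrak M_{g,m}/\mathfrak S]$ whose fibre $\prod\overline{\mathbf B}_a$ is an affine variety. So it is separated and Deligne–Mumford when $2g-2+m>0$, and (1.1) then holds. If $m=0$ and $g\le1$, then (1.1) fails and the automorphism groups are infinite. It remains to treat $g=0$ with $m=1,2$.

### 3.2. The sphere with one or two poles

With the points ordered, the stack is $[\prod\overline{\mathbf B}_a/H]$. Here $H=\mathbb C^*$ if $m=2$, and $H$ is the group of maps $x\mapsto\lambda x+c$ if $m=1$. Its connected $r$-fold cover $H_r$ acts on $\prod\mathbf B_a$.

Suppose (1.1) fails. Then either $m=2$ and both classes are zero, or $m=1$ and $K_a\le1$. In the first case $H$ acts trivially, and in the second the translations do. So the stack is not Deligne–Mumford.

**Lemma 3.1.** *If (1.1) holds, there is an equivariant map $\psi$ from $\prod\mathbf B_a$ to a homogeneous space of $H_r$ with finite stabilisers.*

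*Proof.* Choose a point with $K=K_a>0$ and a root $\alpha$ with $\mathrm{slope}\,\alpha(Q)=K$. The function $\alpha(A_K)$ is nowhere zero, and $x\mapsto\lambda x$ multiplies it by $\lambda^K$. If $m=2$, take $\psi=\alpha(A_K)$.

If $m=1$ then $K>1$. The translation $x\mapsto x+c$ fixes $A_K$ and adds $KcA_K$ to $A_{K-1}$. The element $A_Kx^{K-1}$ lies in $Z$, because the roots of slope less than $K$ vanish on $A_K$. Let $A^Z_{K-1}$ be the coefficient of $x^{K-1}$ in the $Z$-component of $Q$, and put
$$\epsilon(Q)=\frac{\alpha(A^Z_{K-1})}{K\,\alpha(A_K)}.$$
Translation adds $c$ to $\epsilon$, and dilation divides $\epsilon$ by $\lambda$. So we may take $\psi=(\alpha(A_K),\epsilon)$, with values in $\mathbb C^*\times\mathbb C$. ∎

It follows that $H_r$ acts properly on $\prod\mathbf B_a$, and so $H$ acts properly on the finite quotient $\prod\overline{\mathbf B}_a$. The quotient stack is then separated and Deligne–Mumford. This proves Theorem 1.1.

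### 3.3. Wild Teichmüller spaces

**Proposition 3.2.** *For any $\mathfrak g$, if (1.1) holds, the universal cover $\mathrm{Teich}_{g,\mathbf F}$ of $\mathfrak M_{g,\mathbf F}$ is a complex manifold, and*
$$\mathrm{Teich}_{g,\mathbf F}\times\mathbb C^{\dim\mathrm{Aut}(\Sigma,\mathbf a)}\cong\mathrm{Teich}_{g,m}\times\prod_a\widetilde{\mathbf B}_a .$$

*Proof.* Suppose $2g-2+m>0$, and pull (3.1) back to $\mathrm{Teich}_{g,m}$. This gives a covering of $\mathfrak M_{g,\mathbf F}$ by the bundle with fibre $\prod\overline{\mathbf B}_a$ associated to a holomorphic principal $J^m$-bundle. Teichmüller space is contractible and Stein [BE], so the principal bundle is holomorphically trivial by Grauert's theorem [Gr]. The claim follows.

In the cases of §3.2, the map $\psi$ lifts to an equivariant map from $\prod\widetilde{\mathbf B}_a$ to the universal cover $\widetilde H$ of $H$. Hence $\prod\widetilde{\mathbf B}_a\cong\widetilde H\times S$, where $S$ is a fibre. The manifold $S=[\prod\widetilde{\mathbf B}_a/\widetilde H]$ is simply connected and covers $[\prod\overline{\mathbf B}_a/H]$. Finally $\widetilde H$ is biholomorphic to $\mathbb C^{\dim H}$. ∎

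*Proof of Theorem 1.2 b).* If $2g-2+m>0$, combine Proposition 3.2 with (2.1). Otherwise take $\log\alpha(A_K)$ as one of the coordinates of $\mathbb C^b$ in (2.1). The fibre $S$ is obtained by fixing this coordinate and, if $m=1$, replacing $Z$ by its hyperplane $\alpha(A^Z_{K-1})=0$. So $S$ has the stated form. ∎

*Proof of Corollary 1.3.* We have $\mathfrak M_{g,\mathbf F}=[\mathrm{Teich}_{g,\mathbf F}/\Gamma_{g,\mathbf F}]$. A map from $\mathbb B$ to this stack is a principal $\Gamma_{g,\mathbf F}$-bundle together with a section of the associated bundle with fibre $\mathrm{Teich}_{g,\mathbf F}$. The fibre is contractible, so sections exist and are unique up to homotopy. ∎

### 3.4. The wild mapping class group

*Proof of Theorem 1.2 a).* Up to homotopy a jet of coordinate is a tangent direction, so $\pi_1[\mathfrak M^{(k)}_{g,m}/\mathfrak S]=\mathrm{Mod}_{g,\mathbf F}$. The group $\mathfrak S$ fixes a point of $\prod\overline{\mathbf B}_a$. Therefore
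$$\pi_1\Bigl[\Bigl(\mathfrak M^{(k)}_{g,m}\times\prod\overline{\mathbf B}_a\Bigr)\Big/\mathfrak S\Bigr]=\Bigl(\prod\overline\Gamma_a\Bigr)\rtimes\mathrm{Mod}_{g,\mathbf F}.$$
By (3.1), this stack fibres over $\mathfrak M_{g,\mathbf F}$ with connected fibre $J^m$. So $\Gamma_{g,\mathbf F}$ is the quotient of the displayed group by the image of $\pi_1(J^m)=\mathbb Z^m$.

The $a$th generator rotates the coordinate at $a$. It gives $\beta_a$ in $\overline\Gamma_a$ and a boundary twist in $\mathrm{Mod}_{g,\mathbf F}$. We fix the handedness of Dehn twists so that this twist is $D_a^{-1}$. ∎

**Example 3.3.**

- In rank two with $K_a>0$, we have $\overline\Gamma_a=\mathbb Z$, and $\beta_a$ is $2K_a$ times a generator. So $\Gamma_{g,\mathbf F}$ is the mapping class group of a bordered surface with $2K_a$ points on the $a$th boundary circle, where these points may be rotated.
- Take one pole carrying $p$ circles $\langle c_ix^{s/N}\rangle$ of multiplicity one, with $s/N$ in lowest terms and $N>1$. Then $\overline\Gamma$ is the braid group of $G(N,1,p)$ for every $s$ [BDR]. The number $s$ appears globally, since $D_a$ is the $s$th power of a generator of the centre of $\overline\Gamma$.
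- For the rank ten tree of [BDR, Ex. 3.25] on a surface of genus $g\geq1$, the universal cover is $\mathrm{Teich}_{g,1}\times\mathbb H\times\mathbb C^6$, where $\mathbb H$ is the upper half-plane.

## 4. The action on wild character varieties

From now on we work in type A.

### 4.1. Stokes structures

Let $q_i$, $i\in I$, be the distinct diagonal entries of $Q$, with multiplicities $n_i$. Define a permutation $\sigma$ of $I$ by $q_{\sigma i}=\sigma q_i$.

Let $b_{ij}x^{h_{ij}}$ be the leading term of $q_i-q_j$. For $\theta\in\mathbb R$, write $i<_\theta j$ if $\mathrm{Re}\bigl(b_{ij}e(h_{ij}\theta)\bigr)<0$. Call $\theta$ *generic* if this order is total.

**Definition 4.1.** A *Stokes structure* $s$ on a vector space $V$ consists of a monodromy $T\in\mathrm{GL}(V)$ and subspaces $F^\theta_i$, for $i\in I$ and generic $\theta$, such that:

1. $F_i^{\theta+1}=TF^\theta_{\sigma i}$;
2. near each real number there is a grading $V=\bigoplus V_i$, with $\dim V_i=n_i$, such that $F^\theta_i=\bigoplus_{j\le_\theta i}V_j$.

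It is *split* if one grading, whose pieces are permuted by $T$, works for all $\theta$.

These are Deligne's Stokes filtered local systems. Let $\mathcal S(Q)$ be the smooth variety of Stokes structures on $\mathbb C^n$. We use four standard facts; see [Ma, B21, BY] and [Mo, §1.3].

**(S1) Stokes multipliers.** When the multiplicities are allowed to vary, Stokes structures form an abelian category. It is equivalent to the category of graded spaces $\bigoplus V_i$ equipped with:

- a formal monodromy, mapping each $V_{\sigma i}$ isomorphically onto $V_i$;
- an arbitrary linear map $V_j\to V_i$ for each $\theta\in[0,1)$ such that $b_{ij}e(h_{ij}\theta)$ is real and negative.

The correspondence is algebraic. In particular $\mathcal S(Q)$ is irreducible and affine. Two structures give the same point of the affine quotient $\mathcal M(Q)=\mathcal S(Q)/\!/\mathrm{GL}_n$ exactly when they have the same composition factors.

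**(S2) Wild character varieties.** Consider representations of $\pi_1(\Sigma\setminus\mathbf a)$, together with a Stokes structure $s_a$ at each $a$ whose monodromy is the local monodromy of the representation. Then $\mathcal M_{\rm B}(\mathbf\Sigma)$ is the affine quotient of the variety of these data by $\mathrm{GL}_n$. Its points are again given by composition factors.

**(S3) Isomonodromy.** A path $Q_\tau$ in $\mathbf B$ gives $\mathrm{GL}_n$-equivariant algebraic isomorphisms $\mathcal S(Q_0)\to\mathcal S(Q_\tau)$. See [B14, Thm. 10.2], and the proof of [BDR, Cor. 1.2] for the twisted case. A family $s_\tau$ is horizontal if and only if $T$ is constant and, near each pair $(\theta,\tau)$, a single grading splits all the filtrations.

To compare this with [B14], note that the connection there keeps the canonical gradings constant away from the singular directions. The multipliers in directions near $\theta$ preserve the filtrations near $\theta$, so horizontal families have the stated property. Conversely, the property determines the family from its initial value. Indeed, two gradings that split $s_\tau$ near $\theta$ differ by a map triangular for $<_\theta$, and all nearby orders refine $<_\theta$.

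Along the path $R_\tau Q$ the horizontal family is $F^{\theta+\tau}$. Hence
$$\beta s=T\cdot s,\tag{4.1}$$
and $\beta$ acts trivially on $\mathcal M(Q)$.

**(S4) Separating the top level.** Let $Q\neq0$ have leading term $Q^{\rm top}=A_Kx^K$. Group the $q_i$ into blocks according to their coefficient $c$ of $x^K$. There are at least two blocks. Let $r_c$ be the length of the $\sigma$-orbit of the block $c$. Subtracting the mean from the entries of this block gives a trace-free irregular type $Q_c$ in the variable $x^{1/r_c}$.

Taking one $c$ in each orbit, these operations identify $\mathbf B(Q)$ with
$$X\times\prod_c\mathbf B(Q_c)\times(\text{a vector space}).\tag{4.2}$$
Here $X$ is the space of leading terms, and the vector space records the lower terms of the means.

A Stokes structure $s$ for $Q$ is the same as a structure $s^{\rm top}$ for $Q^{\rm top}$ together with a structure $s_c$ for $Q_c$ on each graded piece of $s^{\rm top}$. The monodromy $T_c$ of $s_c$ must be the $r_c$th power of the formal monodromy of $s^{\rm top}$. The functors $s\mapsto s^{\rm top}$ and $s\mapsto s_c$ are exact, and by (S3) they preserve horizontal families.

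### 4.2. Generic Stokes structures

**Lemma 4.2.** *a) If $Q\ne0$, the irreducible structures form a dense open subset of $\mathcal S(Q)$.*

*b) Every invertible matrix with distinct eigenvalues is the monodromy of an element of $\mathcal S(Q)$.*

*c) Suppose the monodromy of $s$ has distinct eigenvalues $\lambda_1,\dots,\lambda_n$. Then there is an algebraic family $s(t)$, $t\in\mathbb C^*$, with $s(1)=s$ and monodromy eigenvalues $t\lambda_1,\lambda_2,\dots,\lambda_n$.*

*Proof.* a) Irreducibility is an open condition, so one example suffices. A generic formal monodromy preserves only finitely many graded subspaces.

Let $U$ be one of these, different from $0$ and $V$. Since $|I|\ge2$, there are $i\ne j$ with $U_j\ne0$ and $U_i\ne V_i$. For some real $\theta$ the number $b_{ij}e(h_{ij}\theta)$ is negative. After applying a power of $\sigma$ to $(i,j)$, we may assume $\theta\in[0,1)$. So there is a multiplier $V_j\to V_i$, and a generic choice of it does not preserve $U$.

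b) Take any structure and a generic $\theta$, and refine $F^\theta$ to a complete flag $E^+$. If $u\in\mathrm{GL}_n$ preserves $E^+$, we obtain a new structure with monodromy $Tu$: keep the filtrations on $[\theta,\theta+1]$ and extend them by condition 1.

Choose a flag $E^-$ opposite to both $E^+$ and $TE^+$. Then $E^-$ and $T^{-1}E^-$ are both opposite to $E^+$, so we can choose $u$ such that $Tu$ preserves $E^-$. In a basis adapted to $E^\pm$, the matrix $Tu$ is triangular. Diagonal matrices preserve $E^+$, and multiplying by them on the right produces arbitrary eigenvalues.

c) Some ordering of the eigenvectors of $T$ spans a flag $E^-$ opposite to $E^+$. The construction in b) then applies with $u=1$. ∎

### 4.3. A single level

Let $Q=A_Kx^K\neq0$, and let $N$ be the denominator of $K$. The space $X$ of leading terms is $X_p$ modulo translations if $N=1$, and $X^*_{p,N}$ if $N>1$. A *rotation loop* in $X$ is a loop $\tau\mapsto e(l\tau)A_K$ with $l\in\mathbb Z$.

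**Proposition 4.3.** *If $\gamma\in\pi_1(X)$ acts trivially on $\mathcal M(Q)$, then $\gamma^N$ is a rotation loop.*

The idea is to encode a hyperbolic structure on the plane of leading coefficients in a Stokes structure. The encoding is a topological Fourier–Laplace transform. For $K=1$ it is the classical relation between pseudo-reflections and Stokes matrices [BJL, B05]. The cocycle form is that of the Long–Moody construction [Lo].

*Proof.* Let $C\subset\mathbb C$ be the set of eigenvalues of $A_K$, omitting $0$ if $N>1$. It has $\nu\ge2$ elements, and the group $\boldsymbol\mu_N$ of $N$th roots of unity acts freely on it.

*Step 1: a local system.* The group $\boldsymbol\mu_N$ acts by isometries on the complete hyperbolic surface $\mathbb C\setminus C$. The Fuchsian group of the quotient is the free product of a cyclic group of order $N$ and a free group. The latter is generated by parabolic loops around the points of $C/\boldsymbol\mu_N$.

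Lift this Fuchsian group to $\mathrm{GL}_2(\mathbb C)$, sending the parabolic generators to unipotent matrices and the finite generator to a matrix of order $N$. We get a $\boldsymbol\mu_N$-equivariant rank two local system $L$ on $\mathbb C\setminus C$. Its monodromy representation is faithful, and its monodromy around each point of $C$ is unipotent.

*Step 2: a Stokes structure.* Put $\lambda_\theta(y)=\mathrm{Re}(e(K\theta)y)$, so that $c<_\theta c'$ means $\lambda_\theta(c)<\lambda_\theta(c')$. Let $*_\theta$ be the point in the direction $e(-K\theta)$ on a fixed large circle.

Let $V_\theta$ be the space of maps $\xi\colon\pi_1(\mathbb C\setminus C,*_\theta)\to L_{*_\theta}$ such that $\xi(\delta\delta')=\xi(\delta)+\delta\xi(\delta')$, and $\xi(\mu)\in\mathrm{Im}(\mu-1)$ for each loop $\mu$ around a single point of $C$. We have
$$\xi(\delta\mu\delta^{-1})=\delta\bigl(\xi(\mu)+(\mu-1)\xi(\delta^{-1})\bigr).\tag{4.3}$$
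So the second condition need only be checked on a free basis of such loops, and $\dim V_\theta=\nu$.

Let $F^\theta_c$ consist of the cocycles that vanish on all loops in the half-plane $\lambda_\theta>\lambda_\theta(c)$. Moving the base point along the circle identifies all the $V_\theta$ with one space $V$. Multiplication by $e(K)\in\boldsymbol\mu_N$ gives an isomorphism $V_{\theta+1}\to V_\theta$ taking $F_c^{\theta+1}$ to $F^\theta_{e(K)c}$. Let $T$ be its inverse.

Choose $\theta_0$ so that no two points of $C$ lie on a line with direction $e(-K\theta_0)$. The parallel rays leaving the points of $C$ in this direction define a free basis $(\mu_c)$. Evaluation on this basis gives a grading
$$V\cong\bigoplus_c\mathrm{Im}(\mu_c-1).\tag{4.4}$$
If $|\theta-\theta_0|<1/(4K)$, then $\lambda_\theta$ increases along the rays. So the fundamental group of the punctured half-plane $\lambda_\theta>\lambda_\theta(c)$ is generated by the $\mu_{c'}$ with $c'>_\theta c$. Thus (4.4) splits all these filtrations.

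We have obtained a Stokes structure $s(L)$ with multiplicity one at each $c\in C$. The orders near the two ends of the interval $|\theta-\theta_0|<1/(4K)$ are opposite. Hence the grading (4.4) is determined by $s(L)$, and every substructure is graded.

*Step 3: $s(L)$ is irreducible and determines $L$.* Number the basis so that $\mu_1\cdots\mu_\nu$ is the large circle. The loop $\mu_j$ acts as $1+u_jf_j$, for a vector $u_j$ and a linear form $f_j$ with $f_j(u_j)=0$. Write $\xi(\mu_j)=\xi_ju_j$.

The bases attached to the two directions $\theta_0\pm1/(2K)$ consist of the loops $\delta_j\mu_j\delta_j^{-1}$. For one direction $\delta_j=\mu_1\cdots\mu_{j-1}$, and for the other $\delta_j=(\mu_{j+1}\cdots\mu_\nu)^{-1}$. By (4.3), the corresponding coordinates $\xi'_j$ and $\xi''_j$ are given in each case by $\xi_j+f_j(\xi(\delta_j^{-1}))$. By induction, the cocycle rule gives
$$\xi\bigl((\mu_1\cdots\mu_{j-1})^{-1}\bigr)=-\sum_{i<j}\xi'_iu_i,\qquad \xi(\mu_{j+1}\cdots\mu_\nu)=\sum_{i>j}\xi''_iu_i .$$
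Therefore
$$\xi_j=\xi'_j+\sum_{i<j}f_j(u_i)\,\xi'_i=\xi''_j-\sum_{i>j}f_j(u_i)\,\xi''_i .\tag{4.5}$$

For $i\neq j$ the actions of $\mu_i$ and $\mu_j$ do not commute, so $f_j(u_i)\neq0$. A substructure is a coordinate subspace, with the same set of indices, in all three coordinate systems. By (4.5) it is $0$ or $V$. So $s(L)$ is irreducible.

An isomorphism between two structures of this kind is diagonal in all three coordinate systems. The three diagonal matrices agree, since the transitions (4.5) are unipotent. Hence $s(L)$ determines the matrix $(f_j(u_i))$ up to diagonal conjugation. It thus determines the trace of every word in the $1\pm u_jf_j$, which is the character of $L$.

*Step 4: conclusion.* Extend $\gamma$ to a $\boldsymbol\mu_N$-equivariant isotopy $\phi_\tau$ of $\mathbb C$, supported inside the large circle. The bases $(\mu_c)$ for nearby values of $\tau$ correspond under the isotopy. By (S3) the family $s(\phi_{\tau*}L)$ is horizontal, so $\gamma s(L)=s(\phi_{1*}L)$.

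Add a split structure to $s(L)$ to reach the multiplicities of $Q$. Split structures are fixed by $\gamma$. Comparing composition factors gives $s(\phi_{1*}L)\cong s(L)$.

By Step 3, $\phi_1$ preserves the character of $L$, and hence the lengths of all closed geodesics. It is therefore isotopic to a conformal automorphism of $\mathbb C\setminus C$. This automorphism fixes all the punctures, of which there are at least three, so it is the identity.

By the Birman–Hilden theorem [BH], a diffeomorphism of a hyperbolic surface that commutes with a finite cyclic group and is isotopic to the identity is equivariantly isotopic to it. So $\phi_1$ induces the trivial mapping class on $\mathbb C/\boldsymbol\mu_N$, marked at $C/\boldsymbol\mu_N$, and also at $0$ if $N>1$.

The kernel of the map from the pure braid group to this mapping class group is generated by the full twist [FM, Ch. 9]. This proves the claim if $N=1$. If $N>1$, it shows that $\gamma$ maps to a rotation loop under the covering $X^*_{p,N}\to X^*_{p,1}$. Hence $\gamma^N$ is a rotation loop. ∎

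### 4.4. Several levels

**Theorem 4.4.** *For every irregular type $Q$, the kernel of the action of $\overline\Gamma$ on $\mathcal M(Q)$ is generated by $\beta$.*

*Proof.* We use induction on $|I|$. The case $Q=0$ is trivial. By (4.1) the element $\beta$ is in the kernel. Let $\gamma$ be any element of the kernel.

*Step 1: a positive power of $\gamma$ is a power of $\beta$.* Passing to a power, we may assume $\gamma\in\pi_1(\mathbf B)$. Let $\gamma^{\rm top}$ and $\gamma_c$ be its components in (4.2).

The map $\mathcal M(Q)\to\mathcal M(Q^{\rm top})$ has dense image. Indeed, for generic $s^{\rm top}$ the matrices $T_c$ have distinct eigenvalues, and Lemma 4.2 b) supplies the $s_c$. The maps $\mathcal M(Q)\to\mathcal M(Q_c)$ are onto, as one sees by taking $s^{\rm top}$ split. So $\gamma^{\rm top}$ and the $\gamma_c$ act trivially on these spaces.

Apply Proposition 4.3 and the induction hypothesis, and pass to a further power. Each component of $\gamma$ is then a loop $\tau\mapsto R_{l\tau}$, for an integer $l$ divisible by $r$ that may depend on the component. Multiplying $\gamma$ by a power of $\beta$, we may assume $\gamma^{\rm top}=1$. Let $l_c$ be the integer attached to $\gamma_c$.

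Now $\gamma$ fixes $s^{\rm top}$, and by (4.1) it replaces $s_c$ by $T_c^{l_c/r_c}\cdot s_c$. Suppose that $Q_c\neq0$ and $l_c\neq0$ for some $c$. By Lemma 4.2 and the density statements above, for generic $s$ the structures $s$, $s^{\rm top}$ and $s_c$ are irreducible and $T_c^{l_c/r_c}$ is not scalar.

Since $s$ is irreducible and $\gamma$ acts trivially on $\mathcal M(Q)$, there is an isomorphism $s\cong\gamma s$. It is an automorphism of $s^{\rm top}$, hence a scalar. So $\gamma s=s$, and $T_c^{l_c/r_c}$ is an automorphism of $s_c$. It is then scalar, which is a contradiction. Thus all the $\gamma_c$ are trivial, which proves Step 1.

*Step 2: extracting the root.* Return to the original $\gamma$, and write $\gamma^l=\beta^j$ with $l>0$. Choose an irreducible $s$ whose monodromy has distinct eigenvalues. Let $s(t)$ be the family of Lemma 4.2 c), with monodromy $T(t)$.

For all but finitely many $t$ the structure $s(t)$ is irreducible. So $\gamma s(t)=P(t)\cdot s(t)$ for a unique $P(t)\in\mathrm{PGL}_n$. The graph of $P$ is algebraic, so $P$ is a rational function of $t$. Since $\gamma$ preserves the monodromy, any lift of $P(t)$ commutes with $T(t)$. Equivariance and (4.1) give
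$$P(t)^l=T(t)^j\quad\text{in }\mathrm{PGL}_n .$$

The eigenlines of $T(t)$ are rational in $t$. Let $f(t)$ be the ratio of the eigenvalues of $P(t)$ on the first two of them. Then $f$ is a rational function and $f(t)^l=(t\lambda_1/\lambda_2)^j$. So $l$ divides $j$.

As $\beta$ is central, $\gamma\beta^{-j/l}$ has finite order. It is trivial because $\overline\Gamma$ is torsion free (§2.2). ∎

### 4.5. The global case

*Proof of Theorem 1.4.* Put $\Sigma^\circ=\Sigma\setminus\mathbf a$, and choose irregular types $Q_a$ representing the $\Theta_a$.

Suppose first that $m\ge1$. Then $\pi_1(\Sigma^\circ)$ is free, so its variety of representations is irreducible. The map sending a representation to the class of its local monodromy $T_a$ in $\mathrm{PGL}_n$ is onto. For $m\geq2$ this is because the loop around $a$ belongs to a free basis. For $m=1$ we have $g\geq1$, and every element of $\mathrm{SL}_n(\mathbb C)$ is a commutator.

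Rescaling the monodromy of a Stokes structure preserves irreducibility and commutes with $\overline\Gamma_a$. So Lemma 4.2 has two consequences.

(i) A generic representation carries Stokes structures $s_a$, which can be chosen irreducible whenever $Q_a\ne0$.

(ii) A generic element of $\mathcal S(Q_a)$ occurs in a point of $\mathcal M_{\rm B}(\mathbf\Sigma)$, after rescaling its monodromy.

Now let $m$ be arbitrary, and let $\gamma\in\Gamma_{g,\mathbf F}$ act trivially. Let $\phi$ be the underlying mapping class of $\Sigma^\circ$. It acts trivially on the usual rank $n$ character variety of $\Sigma^\circ$, by (i) if $m\geq1$ and by definition if $m=0$. Adding trivial summands, it also acts trivially in ranks one and two.

From rank one, $\phi$ acts trivially on $H_1(\Sigma^\circ,\mathbb Z)$, and so fixes each marked point. For the torus and the cylinder this gives $\phi=1$. Otherwise $\Sigma^\circ$ is hyperbolic, and from rank two $\phi$ preserves the lengths of closed geodesics. It is then represented by a conformal automorphism that fixes the marked points and acts trivially on homology. Such an automorphism is the identity.

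Thus $\gamma$ is represented by an element $(\gamma_a)$ of $\prod\overline\Gamma_a$. By (ii), each $\gamma_a$ acts trivially on $\mathcal M(Q_a)$. Theorem 4.4 gives $\gamma_a=\beta_a^{j_a}$. So $\gamma$ fixes the representation and replaces each $s_a$ by $T_a^{j_a}\cdot s_a$.

Suppose $\Sigma^\circ$ is hyperbolic, and take data as in (i) with an irreducible representation. They are isomorphic to their image under $\gamma$, and the isomorphism is a scalar. If $Q_a\neq0$, it follows that $T_a^{j_a}$ is an automorphism of the irreducible structure $s_a$, and so is scalar. As the class of $T_a$ is generic, $j_a=0$. If $Q_a=0$ then $\beta_a=1$. Hence $\gamma=1$.

The remaining case is the cylinder. Its two boundary twists coincide, so $\beta_1=\beta_2$ in $\Gamma_{0,\mathbf F}$ by Theorem 1.2 a). We may therefore write $\gamma=\beta_1^j$. If either irregular type is zero, then $\gamma=1$.

Otherwise take $s_1,s_2$ irreducible as in (i). An isomorphism $(s_1,s_2)\cong(T_1^j\cdot s_1,s_2)$ is an automorphism of $s_2$, hence a scalar. So $T_1^j$ is an automorphism of $s_1$, and $j=0$ as before. ∎

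**Example 4.5.** For the sphere with one pole, $\Gamma_{0,\mathbf F}=\overline\Gamma/\langle\beta\rangle$, and the monodromy $T$ must be trivial.

- For the Airy class $\langle x^{3/2}\rangle$ the group is $\mathbb Z/3$. A Stokes structure with $T=1$ is a triple of distinct lines in $\mathbb C^2$, so $\mathcal M_{\rm B}$ is a point.
- For $\langle x^{3/2}+x^{1/4}\rangle$ the group is infinite, since $\overline\Gamma\cong\mathbb Z^2$ [BDR, §4]. If $T=1$ then $s^{\rm top}$ is a sum of two Airy structures, so $T_c$ is scalar. But $s_c$ requires a line that is moved by $T_c$. So $\mathcal M_{\rm B}$ is empty.

The hypothesis of Theorem 1.4 therefore cannot be dropped. By Theorem 4.4, the group $\overline\Gamma/\langle\beta\rangle$ does always act faithfully on $\mathcal M(Q)$, which is the wild character variety obtained by adding one tame pole.

## 5. Outlook

Three questions are left open.

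1) Determine the kernel of the action for the sphere with one pole.

2) Extend Theorem 1.4 beyond type A. Theorems 1.1 and 1.2 a) hold for all $\mathfrak g$, and Proposition 3.2 reduces the asphericity of $\mathfrak M_{g,\mathbf F}$ to that of the local spaces studied in [DRY]. The construction of §4.3 is specific to $\mathrm{GL}_n$.

3) Characterise the image of $\Gamma_{g,\mathbf F}$ among the Poisson automorphisms of $\mathcal M_{\rm B}$. With Theorem 1.4, this would give a wild Dehn–Nielsen–Baer theorem.
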